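\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of the Weyl law for non-self-adjoint operators
on compact manifolds with small random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with a slightly better remainder, of Sj\"ostrand's
Weyl law for non-self-adjoint elliptic operators on compact manifolds,
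perturbed by a small random potential. The iterative construction of a
special potential is replaced by the second derivative test at a maximum
of a weighted determinant, and the exotic symbolic calculus by Jensen's
inequality.

\medskip
\centerline{\bf R\'esum\'e}
Nous donnons une preuve courte, avec un reste un peu meilleur, de la loi
de Weyl de Sj\"ostrand pour les op\'erateurs elliptiques non autoadjoints
sur une vari\'et\'e compacte, perturb\'es par un petit potentiel
al\'eatoire. Elle repose sur la maximisation d'un d\'eterminant
pond\'er\'e et sur l'in\'egalit\'e de Jensen.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

This paper is about the theorem of J.~Sj\"ostrand \cite{Sj2} that a small
random potential forces the eigenvalues of a complex symmetric elliptic
operator on a compact manifold to obey Weyl's law. That result came after
those of M.~Hager \cite{Ha} in dimension one, of Hager and Sj\"ostrand
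\cite{HaSj} for random integral operators, and of Sj\"ostrand \cite{Sj1}
for random potentials on $\R^n$; see also the monograph \cite{Sj3}. Its
proof uses most of \cite{Sj1} and parts of \cite{HaSj}, and the later
works \cite{BOV,Bert} on random potentials adapt the same strategy. Our
aim is to give a short proof of the full theorem, starting from textbook
material.

Let $X$ be a compact smooth manifold of dimension $n$, with a smooth
positive density $dx$. Let $P$ be a semiclassical differential operator of
order $m\ge1$, locally given by
\[
P=\sum_{|\gamma|\le m}c_\gamma(x;h)(hD_x)^\gamma,\qquad
c_\gamma=c_\gamma^0(x)+\Ord(h)\ \hbox{ in }C^\infty,
\]
where $c_\gamma=c^0_\gamma$ for $|\gamma|=m$. Let
$p=\sum_{|\gamma|\le m}c_\gamma^0(x)\xi^\gamma$, and let $p_m$ be the part
of $p$ of degree $m$. The hypotheses on $P$ are
\begin{equation}\label{hyp}
|p_m(x,\xi)|\ge|\xi|^m/C,\qquad p(T^*X)\ne\C,\qquad P^t=P .
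\end{equation}
The transpose refers to the bilinear form $\int uv\,dx$. Thus $P^t=P$
means that $P^*u=\overline{P\overline u}$, and it makes $p$ even in $\xi$.
The domain of $P$ is $H^m(X)$. Fix $s>n/2$. Like \cite{Sj2}, we allow a
rough deterministic potential
\begin{equation}\label{V0}
V_0=\delta_0(h^{n/2}q_1^0+q_2^0),\qquad
\|q_1^0\|_{H_h^s}\le1,\quad\|q_2^0\|_{H^s}\le1,\quad0\le\delta_0\le h,
\end{equation}
where $\|u\|_{H^s_h}\asymp\|u\|_{L^2}+h^s\|u\|_{H^s}$. Fix
$\kappa\in\,]0,1]$ and consider the condition
\begin{equation}\label{vol}
\vol\{\rho\in T^*X;\ |p(\rho)-z|^2\le t\}=\Ord(t^\kappa),\qquad0\le t\ll1 .
\end{equation}

Let $\wt R$ be a positive self-adjoint elliptic operator of order 2 with
smooth coefficients, independent of $h$. Let $(\varphi_k)$ be an
orthonormal basis of $L^2(X)$ with
$h^2\wt R\varphi_k=\mu_k^2\varphi_k$, $0<\mu_1\le\mu_2\le\dots$. (We also
allow a non-negative $\wt R$ whose kernel consists of the constants. The
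basis then has one more element $\varphi_0$, with $\mu_0=0$.) Put
\[
q_\alpha=\sum_{0<\mu_k\le L}\alpha_k\varphi_k,\qquad
\alpha\in\C^D,\quad|\alpha|\le R .
\]
Here, for some fixed $\epsilon\in\,]0,s-\frac n2[$,
\begin{equation}\label{LR}
\begin{aligned}
&h^{\frac{\kappa-3n}{s-n/2-\epsilon}}\le L\le Ch^{-M},
&&M\ge\frac{3n-\kappa}{s-n/2-\epsilon},\\
&C^{-1}h^{-(\frac n2+\epsilon)M+\kappa-\frac{3n}2}\le R\le Ch^{-\wt M},
&&\wt M\ge\frac{3n}2-\kappa+\Big(\frac n2+\epsilon\Big)M .
\end{aligned}
\end{equation}
Weyl's law for $\wt R$ gives $D=\Ord(h^{-n(M+1)})$. The vector $\alpha$ is
random, with a probability density $C(h)e^{\Phi(\alpha;h)}$ on the ball
$|\alpha|\le R$ such that
\begin{equation}\label{Phi}
|\nabla_\alpha\Phi|=\Ord(h^{-N_4})
\end{equation}
for some $N_4>0$. With $N_1=\wt M+sM+\frac n2$ and $0<\tau_0\le\sqrt h$,
we study
\[
P_\delta=P+V_0+\delta h^{N_1}q_\alpha,\qquad\delta=\tau_0h^{N_1+n}.
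\]
Finally, let
\[
\epsilon_*=h^\kappa\ln\frac1{\tau_0},\qquad
N_5=\max\big(n(M+1),N_4+\wt M\big).
\]
Eigenvalues are always counted with algebraic multiplicity, and $D(z,r)$
is the open disc with center $z$ and radius $r$.

\begin{theo}\label{main}
Let $\Gamma\Subset\C$ have smooth boundary, and suppose that \eqref{vol}
holds uniformly for $z$ in a bounded open neighborhood $W$ of
$\partial\Gamma$. There is a constant $C>0$ with the following property.
If $0<h\le1/C$, $0<r\le1/C$ and $\wt\epsilon\ge\epsilon_*$, then outside
an event of probability at most
\begin{equation}\label{prob}
\frac{C}{rh^{N_5}}\,e^{-\wt\epsilon/\epsilon_*}
\end{equation}
we have
\begin{equation}\label{weyl}
\Big|\#(\sigma(P_\delta)\cap\Gamma)
-\frac{\vol p^{-1}(\Gamma)}{(2\pi h)^n}\Big|
\le\frac C{h^n}\Big(\frac{\wt\epsilon}r
+\vol p^{-1}\big(\partial\Gamma+D(0,r)\big)\Big).
\end{equation}
\end{theo}

Theorem 1.1 of \cite{Sj2} is stated in terms of
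\[
\epsilon_0=\Big(h^\kappa+h^n\ln\frac1h\Big)
\Big(\ln\frac1{\tau_0}+\Big(\ln\frac1h\Big)^2\Big).
\]
It requires $\wt\epsilon\ge C\epsilon_0$, its exceptional probability is
$C\epsilon_0r^{-1}h^{-n-N_5}e^{-\wt\epsilon/(C\epsilon_0)}$, and its
remainder has an extra term $r$ and a factor $\ln\frac1r$ in front of the
volume. Since $\epsilon_0\ge\epsilon_*$ and $\epsilon_0\ge h^n$, it follows
from Theorem \ref{main}.

\begin{remark}\label{rem}\rm
We also prove the two complements stated in \cite{Sj2}.

(a) The exceptional event depends on $W$, $r$, $\wt\epsilon$ but not on
$\Gamma$. Outside it, \eqref{weyl} holds simultaneously for all
$\Gamma\Subset\C$ such that $\partial\Gamma+D(0,r)$ lies in $W$ and has
area at most a fixed multiple of $r$.

(b) The theorem remains true if $\alpha$ is distributed on the ball of
radius $R$ in $\R^D$, with a density satisfying \eqref{Phi}.
\end{remark}

We keep the outline of \cite{Ha,HaSj,Sj1}. The eigenvalues are the zeros
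of a perturbation determinant $F$. One bounds $|F|$ from above for all
potentials and from below for one potential, and complex analysis in
$\alpha$ spreads the lower bound to most potentials. What changes is the
proof of the two bounds, which makes up most of the earlier argument.

The main new step is in Section \ref{ex}. For a complex symmetric
operator, the Hessian of $\ln F$ with respect to the potential is
essentially minus the \emph{square} of the Green function. At a maximum of
$|F|$ times a Gaussian this Hessian is polynomially bounded, and hence so
is the resolvent. This replaces the Grushin problems, the point
potentials and the iteration on singular values in \cite{Sj1}. In Section
\ref{co} we pass from the resolvent to the determinant by the convexity
argument behind the inequalities of Berezin \cite{Be} and Lieb \cite{Li}.
This replaces the exotic calculus of \cite[Section 4]{Sj2} and the
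perturbative functional calculus of \cite{Sj1}.

Section \ref{pr} is a version of the argument along rays in
\cite[Section 8]{Sj1}. In Section \ref{en} we count zeros by integrating
against a test function, as is customary for random matrices \cite{BoCh},
so the zero counting theorem of \cite{HaSj} is not needed. Remainders
without the factor $\ln\frac1r$ already occur in the later literature, for
instance in \cite{Bert}. Quadratic penalization is a familiar device. The
closest use that we know of is by Colbrook \cite{Co}, who regularizes
matrix eigenvalue problems by increasing a penalized logarithm of the
discriminant.

\section{Small potentials and the perturbation determinant}\label{de}

Throughout, $h$ is small enough, and constants are independent of $h$,
$\tau_0$, $z$ and $\alpha$. Norms without a subscript are $L^2$ norms or
the associated operator norms, and $H_h^{-s}$ is the dual of $H^s_h$.

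Let $\Psi^k$ be the class of $h$-pseudodifferential operators on $X$ with
symbols bounded in $S^k_{1,0}$, and let $\Psi^{-\infty}=\bigcap_k\Psi^k$.
Localized to a chart, an element of $\Psi^{-\infty}$ has a Weyl symbol
bounded in ${\cal S}(\R^{2n})$. Besides the rules for the principal
symbols of products and adjoints, we use the following standard facts
\cite{DiSj,Zw}, which are uniform over bounded families of symbols.
\begin{itemize}
\item If the principal symbol of $Q\in\Psi^m$ has modulus at least
$\langle\xi\rangle^m/C$, then $Q:H_h^{t+m}\to H_h^t$ has a uniformly
bounded inverse, for each fixed $t$.
\item If $Q\in\Psi^{-\infty}$, then $Q=\Ord(1):H_h^{-s}\to H_h^s$ and
$\|Q\|_{\rm tr}=\Ord(h^{-n})$. If its principal symbol vanishes, then
$Q\in h\Psi^{-\infty}$.
\end{itemize}
We also use the elementary properties of Fredholm determinants
\cite{GoKr}, in particular $|\det(1+T)|\le e^{\|T\|_{\rm tr}}$ and
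$d\ln\det A=\tr(A^{-1}dA)$. Since $H^s(X)$ is the domain of
$\wt R^{s/2}$, we have
\begin{equation}\label{norm}
\|u\|_{H^s_h}^2\asymp\sum_k(1+\mu_k^2)^s|(u|\varphi_k)|^2 .
\end{equation}

The next estimates are standard and also appear in \cite{Sj1,Sj2}.

\begin{lemma}\label{mult}
We have $\|v\|_{L^\infty}\le Ch^{-n/2}\|v\|_{H_h^s}$ and
\[
\|uv\|_{H_h^s}\le
C\min\big(h^{-n/2}\|u\|_{H_h^s},\|u\|_{H^s}\big)\|v\|_{H_h^s}.
\]
\end{lemma}
\begin{proof}
We may work on $\R^n$. By Cauchy--Schwarz,
$\|\widehat v\|_{L^1}\le Ch^{-n/2}\|v\|_{H^s_h}$ for all $0<h\le1$, which
gives the first estimate. From
$\langle h\xi\rangle^s\le C(\langle h\eta\rangle^s+h^s|\xi-\eta|^s)$ and
Young's inequality we then get
\[
\|uv\|_{H_h^s}\le
C\big(\|\widehat u\|_{L^1}+h^{s-n/2}\|u\|_{H^s}\big)\|v\|_{H^s_h}.
\]
The bracket is at most a constant times either term of the minimum.
\end{proof}

Call a potential $V$ \emph{small} if multiplication by $V$ has norm
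$\Ord(h)$ both on $L^2$ and on $H_h^s$. Put $\theta=\delta h^{N_1}R$ and
\begin{equation}\label{Vzeta}
V_\zeta=V_0-h\zeta_0+\theta\sum_{k=1}^D\zeta_k\varphi_k,\qquad
\zeta=(\zeta_0,\zeta')\in\C\times\C^D,\quad|\zeta|\le20 .
\end{equation}
Thus $P+V_\zeta-z=P_\delta-(z+h\zeta_0)$ when $\alpha=R\zeta'$. By
\eqref{LR}, $\theta L^sh^{-n/2}\le C\delta\le h$, so Lemma \ref{mult} and
\eqref{norm} show that each of the three terms of $V_\zeta$ is small.
Since $R\ge1$ and $h\ge\tau_0^2$, we also have
\begin{equation}\label{theta}
\tau_0^C\le\theta\le h .
\end{equation}

We now introduce the determinant of \cite{HaSj,Sj1}. Choose $z_0$ outside
the closed set $p(T^*X)$, and an open disc $\Omega$ centered at $z_0$ that
contains $\overline W$, hence also $\overline\Gamma$. Take
$0\le\chi\in C_0^\infty(\C)$ equal to a large constant near
$\overline\Omega$, and put
\[
\wt p=z_0+(1+\chi(p))(p-z_0).
\]
Then $\wt p$ stays at a positive distance from $\overline\Omega$, while
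$\wt p-p$ is compactly supported and even in $\xi$. Let
$K\in\Psi^{-\infty}$ have principal symbol $\wt p-p$. After replacing $K$
by $(K+K^t)/2$, we have $K^t=K$.

Let $z\in\Omega$ and let $V$ be small. By ellipticity and a Neumann series,
\[
\wt G=(P+K+V-z)^{-1}
\]
is $\Ord(1)$ on $L^2$ and on $H_h^s$. By transposition it is also
$\Ord(1)$ on $H_h^{-s}$. Put
\[
A=A(z,V)=\wt G(P+V-z)=1-\wt GK,\qquad F(z,V)=\det A .
\]
The function $F$ is holomorphic in $(z,V)$. It is non-zero exactly when
$G=(P+V-z)^{-1}$ exists, and then
\begin{equation}\label{res}
A^{-1}=1+GK,\qquad B:=G-\wt G=\wt GKG=\wt G(K+KGK)\wt G .
\end{equation}
At $z=z_0$ ellipticity gives $G=\Ord(1)$. Estimating $\det A$, and
$\det A^{-1}$ at $z_0$, by trace norms, we get
\begin{equation}\label{crude}
\ln|F(z,V)|\le C_0h^{-n},\qquad\ln|F(z_0,V)|\ge-C_0h^{-n}.
\end{equation}

Let $\partial_v$ denote differentiation with respect to $V$ in the
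direction $v$. We have $\partial_vA=\wt Gv\wt GK$ and $A^{-1}\wt G=G$, so
where $F\ne0$,
\begin{equation}\label{d1}
\partial_v\ln F=\tr(Gv\wt GK)=\tr(Bv).
\end{equation}
Since $\partial_wB=-GwG+\wt Gw\wt G$, it follows that
\begin{equation}\label{d2}
\partial_w\partial_v\ln F=-\tr(BwBv)-\tr(Bw\wt Gv)-\tr(\wt GwBv).
\end{equation}
For $v=-1$, \eqref{d1} reads $\partial_zF/F=\tr(\wt G-G)$. The residue of
$\wt G-G$ at an eigenvalue is the Riesz projection. Hence the zeros of
$F(\cdot,V)$ are the eigenvalues of $P+V$ in $\Omega$, with the same
multiplicities.

\section{Coherent states and bounds on the determinant}\label{co}

For $z\in\Omega$, let
\[
a_z=\frac{|p-z|^2}{|\wt p-z|^2},\qquad
I(z)=\frac1{2(2\pi h)^n}\int_{T^*X}\ln a_z\,d\rho,
\]
where $d\rho$ is the symplectic volume. The functions $a_z-1$ form a
bounded set in $C_0^\infty(T^*X)$. For $z\in W$, \eqref{vol} gives
\begin{equation}\label{vola}
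\vol\{a_z\le t\}\le Ct^\kappa\quad(0\le t\le\tfrac12),
\qquad\hbox{hence}\quad\int|\ln a_z|\,d\rho\le C .
\end{equation}
In this section we compare $\ln|F(z,V)|$ with $I(z)$. The errors will be
estimated by the following lemma.

\begin{lemma}\label{elem}
Let $a,\ell\ge0$ be measurable functions on a measure space $(Z,\nu)$.
Suppose that $\nu\{a\le t\}\le Ch^{-n}t^\kappa$ for $0\le t\le\frac14$, and
that
\begin{equation}\label{ell}
\ell=\Ord(h),\qquad\int\ell\,d\nu=\Ord(h^{1-n}).
\end{equation}
Then $\int\ln(1+\ell/a)\,d\nu=\Ord(h^{\kappa-n}\ln\frac1h)$.
\end{lemma}
\begin{proof}
The set $\{a>\frac14\}$ contributes at most $4\int\ell\,d\nu$. On its
complement,
\[
\ln\Big(1+\frac{Ch}a\Big)\le4Ch+\int_a^{1/4}\frac{Ch\,dt}{t(t+Ch)} .
\]
By Fubini's theorem, the integral over the complement is at most a
constant times
$h^{1-n}+h^{-n}\int_0^1\min(1,h/t)\,t^{\kappa-1}dt
=\Ord(h^{\kappa-n}\ln\frac1h)$.
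\end{proof}

Taking $a=a_z$, $\ell=|a_{z'}-a_z|$, and then exchanging $z$ and $z'$, we
get
\begin{equation}\label{cont}
|I(z)-I(z')|\le Ch^{\kappa-n}\ln\frac1h
\qquad\hbox{for }z,z'\in W,\ |z-z'|\le h .
\end{equation}

Next we transfer the usual wave packets to $X$.

\begin{lemma}\label{coh}
There are a measure space $(Z,\nu)$, a map $Z\ni\omega\mapsto(y,\eta)\in
T^*X$, by which we view functions on $T^*X$ as functions on $Z$, and unit
vectors $e_\omega\in L^2(X)$, with the following properties.

{\rm(i)} $\int|(u|e_\omega)|^2d\nu=\|u\|^2$ for $u\in L^2$, and the image
of $\nu$ in $T^*X$ is $(1+\Ord(h))(2\pi h)^{-n}d\rho$.

{\rm(ii)} Put $T_cu=\int c(\omega)(u|e_\omega)e_\omega\,d\nu$. If
$Q\in\Psi^{-\infty}$ has principal symbol $c\in C_0^\infty(T^*X)$, then,
uniformly over bounded families,
\[
Q-T_c\in h\Psi^{-\infty},\qquad
(Qe_\omega|e_\omega)=c(\omega)+\Ord(h\langle\eta\rangle^{-n-1}).
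\]
\end{lemma}
\begin{proof}
Cover $X$ by finitely many charts in which $dx$ is Lebesgue measure
(replace $x_1$ by a primitive of the density in $x_1$), and let $(\chi_j)$
be a subordinate partition of unity. Let $Z$ be the disjoint union of the
sets $\supp\chi_j\times\R^n$, with the measure
$d\nu_0=(2\pi h)^{-n}\chi_j(y)\,dy\,d\eta$. Fix a real even
$g\in C_0^\infty(\R^n)$ with $\|g\|=1$, and put, in the $j$th chart,
\[
g_\omega(x)=h^{-n/4}g\big((x-y)/\sqrt h\big)e^{ix\cdot\eta/h}.
\]
Plancherel's formula in $\eta$ gives
$\int|(u|g_\omega)|^2d\nu_0=\int w|u|^2dx$, where
\[
w(x)=\sum_j\int\chi_j(x-\sqrt h\,t)g(t)^2dt=1+\Ord(h)
\quad\hbox{in }C^\infty(X).
\]
There is no term of order $\sqrt h$ because $g$ is even. So (i) holds with
\[
e_\omega=w^{-1/2}g_\omega/\|w^{-1/2}g_\omega\|,\qquad
d\nu=\|w^{-1/2}g_\omega\|^2d\nu_0 .
\]

The Wigner function
${\cal W}(x,\xi)=(2\pi)^{-n}\int g(x+\frac t2)g(x-\frac t2)
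e^{-it\cdot\xi}dt$
is an even Schwartz function of integral 1. With
${\cal W}_h=h^{-n}{\cal W}(\cdot/\sqrt h)$, Taylor's formula therefore
gives
\begin{equation}\label{conv}
q*{\cal W}_h=q+\Ord(h)\ \hbox{ in }{\cal S}(\R^{2n}),\quad
\hbox{for $q$ bounded in }{\cal S}(\R^{2n}).
\end{equation}
The operator $u\mapsto(u|g_\omega)g_\omega$ has the Weyl symbol
$(2\pi h)^n{\cal W}_h(\cdot-(y,\eta))$. Hence $w^{1/2}T_cw^{1/2}$ is a sum
of operators, compactly supported in the charts, with Weyl symbols
$(\chi_jc)*{\cal W}_h$. Likewise
$(w^{-1/2}Qw^{-1/2}g_\omega|g_\omega)=(q*{\cal W}_h)(y,\eta)$, where $q$ is
the Weyl symbol of $w^{-1/2}Qw^{-1/2}$, localized by a cutoff equal to 1
near $\supp\chi_j$. Both claims in (ii) now follow from \eqref{conv} and
$w=1+\Ord(h)$.
\end{proof}

\begin{prop}\label{det}
Let $z\in W$ and let $V$ be small. Then
\begin{equation}\label{up}
\ln|F(z,V)|\le I(z)+Ch^{\kappa-n}\ln\frac1h .
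\end{equation}
If $A=A(z,V)$ is invertible, then also
\begin{equation}\label{low}
\ln|F(z,V)|\ge I(z)-Ch^{\kappa-n}\Big(\ln\frac1h+\ln\|A^{-1}\|\Big).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $A$ is invertible. Note that $\|A^{-1}\|\ge1$, as $A-1$
is compact. Put $S=A^*A$ and $a=a_z$. Then
\[
2\ln|F|=\tr\ln S,\qquad2I(z)=\int\ln a\,d\nu+\Ord(h^{1-n}),
\]
by \eqref{vola} and Lemma \ref{coh}(i).

Call an operator $E$ \emph{negligible} if $\|E\|=\Ord(h)$ and
$\|E\|_{\rm tr}=\Ord(h^{1-n})$. Let $Q\in\Psi^{-\infty}$ have principal
symbol $(p-\wt p)/(\wt p-z)$. Then $K+(P+K-z)Q\in h\Psi^{-\infty}$, so
\[
A-1-Q=-\wt G\big(K+(P+K-z)Q+VQ\big)
\]
is negligible. Thus, up to a negligible operator, $S-1$ equals
$Q+Q^*+Q^*Q$, whose principal symbol is $a-1$. The singular value
decomposition and Lemma \ref{coh}(i) show that, for $E$ of trace class,
\[
\int|(Ee_\omega|e_\omega)|\,d\nu\le\|E\|_{\rm tr},\qquad
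\int(Ee_\omega|e_\omega)\,d\nu=\tr E .
\]
Since $T_1=1$, we conclude from Lemma \ref{coh}(ii) that $S-T_a$ is
negligible, and that $\ell(\omega)=|(Se_\omega|e_\omega)-a(\omega)|$
satisfies \eqref{ell}.

\emph{Upper bound.} Jensen's inequality for the spectral measure of
$e_\omega$ gives
\[
\tr\ln S=\int((\ln S)e_\omega|e_\omega)\,d\nu
\le\int\ln(Se_\omega|e_\omega)\,d\nu
\le\int\ln a\,d\nu+\int\ln\Big(1+\frac\ell a\Big)d\nu .
\]
Now \eqref{up} follows from Lemma \ref{elem}.

\emph{Lower bound.} Let $(u_k)$ be an orthonormal basis with
$Su_k=\lambda_ku_k$. The measures $d\nu_k=|(u_k|e_\omega)|^2d\nu$ are
probability measures with sum $\nu$. Put
\[
m_k=\int a\,d\nu_k=(T_au_k|u_k),\qquad\ell_k=|m_k-\lambda_k| .
\]
Since $S-T_a$ is negligible, $(\ell_k)$ satisfies \eqref{ell} for the
counting measure. If $m_k\le t\le\frac14$, then
$\nu_k\{a\le2t\}\ge\frac12$ by Markov's inequality. Hence
\begin{equation}\label{count}
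\#\{k;\ m_k\le t\}\le2\nu\{a\le2t\}\le Ch^{-n}t^\kappa,
\qquad0\le t\le\tfrac14 .
\end{equation}
Jensen's inequality for each $\nu_k$ gives
\[
\int\ln a\,d\nu\le\sum_k\ln m_k=\tr\ln S+\sum_k\ln\frac{m_k}{\lambda_k}.
\]
The series converge absolutely, because $S-1$ and $T_a-1$ are of trace
class. If $m_k\ge2\ell_k$, then $m_k/\lambda_k\le1+2\ell_k/m_k$. By
\eqref{count} and Lemma \ref{elem}, these indices contribute at most
$Ch^{\kappa-n}\ln\frac1h$ to the last sum. The other indices have
$m_k\le Ch$. There are $\Ord(h^{\kappa-n})$ of them by \eqref{count}, and
each satisfies $m_k/\lambda_k\le\|A^{-1}\|^2$. This proves \eqref{low}.
\end{proof}

\section{An extremal potential}\label{ex}

Fix $z\in W$ and consider the holomorphic function
\[
f(\zeta)=F(z,V_\zeta),\qquad|\zeta|\le20,
\]
with $V_\zeta$ as in \eqref{Vzeta}. In view of \eqref{low}, we look for a
point where $\|A^{-1}\|$ is not too large. We first show that the Hessian
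of $\ln f$ controls this norm.

\begin{lemma}\label{hess}
Let $|\zeta|\le1$, $f(\zeta)\ne0$ and $\Lambda\ge h^{-n}$. If
$|\partial_{\zeta_j}\partial_{\zeta_k}\ln f(\zeta)|\le\Lambda$ for
$0\le j,k\le D$, then $\|A(z,V_\zeta)^{-1}\|\le CD\theta^{-2}\Lambda$.
\end{lemma}
\begin{proof}
Let $\beta=1+\|B\|$. By \eqref{res}, $\|G\|$ and $\|A^{-1}\|$ are
$\Ord(\beta)$, so it is enough to bound $\beta$. The same identities give
\[
\|B\|_{\rm tr}\le Ch^{-n}\beta,\qquad\|B\|_{H_h^{-s}\to H_h^s}\le C\beta .
\]
The Dirac mass $\delta_y\in H_h^{-s}$ depends continuously on $y$ and has
norm $\Ord(h^{-n/2})$. So $B$ has the continuous kernel
$b(x,y)=(B\delta_y)(x)$, and by Lemma \ref{mult},
\begin{equation}\label{smooth}
\|b(\cdot,y)^2\|_{H_h^s}\le Ch^{-n/2}\|b(\cdot,y)\|_{H^s_h}^2
\le Ch^{-3n/2}\beta^2 .
\end{equation}
Since $P^t=P$ and $K^t=K$, we have $b(x,y)=b(y,x)$. Therefore
\[
\tr(BwBv)=\iint b(x,y)^2v(x)w(y)\,dx\,dy .
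\]
This is where the symmetry of $P$ is essential.

Apply \eqref{d2} with $v=\theta\varphi_j$ and $w=\theta\varphi_k$. These
functions are $\Ord(h)$ in $L^\infty$, so the last two traces in
\eqref{d2} are $\Ord(h^{-n}\beta)$. We get
\begin{equation}\label{coef}
\theta^2\Big|\iint b(x,y)^2\varphi_j(x)\varphi_k(y)\,dx\,dy\Big|
\le C\Lambda\beta\qquad\hbox{whenever }\mu_j,\mu_k\le L .
\end{equation}
(This includes the constant eigenfunction $\varphi_0$ if there is one,
since by \eqref{theta} $\theta\varphi_0$ is a bounded multiple of
$\partial_{\zeta_0}V_\zeta=-h$.)

Let $\psi=\overline b^{\,2}\in L^2(X\times X)$, and let $\Pi_x$, $\Pi_y$
be the projection $1_{[0,L^2]}(h^2\wt R)$ acting in $x$ and in $y$
respectively. By \eqref{coef} and Parseval's formula,
\[
\|\Pi_x\Pi_y\psi\|\le CD\theta^{-2}\Lambda\beta .
\]
From \eqref{LR} we have $L^{-s}\le h^{3n-\kappa}\le h^{(3n+1)/2}$. So the
symmetry of $\psi$, \eqref{norm} and \eqref{smooth} give
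\[
\|\psi-\Pi_x\Pi_y\psi\|\le2\|(1-\Pi_x)\psi\|
\le CL^{-s}h^{-3n/2}\beta^2\le Ch^{1/2}\beta^2 .
\]
Finally, $\|B\|^2\le\iint|b|^2dx\,dy\le\vol(X)\|\psi\|$. Altogether,
\[
\beta^2\le2+2\|B\|^2\le CD\theta^{-2}\Lambda\beta+Ch^{1/2}\beta^2 .
\]
We absorb the last term into the left side and divide by $\beta$.
\end{proof}

\begin{prop}\label{special}
There is a point $\zeta^*=(\zeta_0^*,\zeta^{*\prime})$ with
$|\zeta_0^*|<1$ and $|\zeta^{*\prime}|<\frac12$ such that
$\|A(z,V_{\zeta^*})^{-1}\|\le\tau_0^{-C}$.
\end{prop}
\begin{proof}
By \eqref{crude}, the function $C_0h^{-n}-\ln|F(\cdot,V_0)|$ is
non-negative and superharmonic in $\Omega$, and it is at most $2C_0h^{-n}$
at the center $z_0$. Its integral over $\Omega$ is therefore
$\Ord(h^{-n})$, and so it is $\Ord(h^{-n-2})$ somewhere in $D(z,h/2)$. In
other words, there is a point $\zeta^0=(\zeta^0_0,0)$ with
\[
|\zeta^0|<\tfrac12,\qquad\ln|f(\zeta^0)|\ge-Ch^{-n-2}.
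\]

Put $\Lambda=h^{-n-3}$ and let $\zeta^*$ maximize
\[
|f(\zeta)|\,e^{-\Lambda|\zeta-\zeta^0|^2/2}
\qquad\hbox{on the ball }|\zeta-\zeta^0|\le\tfrac12 .
\]
On the boundary this function is at most $\exp(C_0h^{-n}-\Lambda/8)$, which
is less than its value at $\zeta^0$. Thus $\zeta^*$ is an interior point
and $f(\zeta^*)\ne0$.

Let $H$ be the Hessian at $\zeta^*$ of a local holomorphic branch of
$\ln f$. It is a symmetric complex bilinear form. The second derivative
test gives $\operatorname{Re}H(v,v)\le\Lambda|v|^2$ for all
$v\in\C^{1+D}$. Multiplying $v$ by a suitable number of modulus one, we
obtain $|H(v,v)|\le\Lambda|v|^2$. By polarization all entries of $H$ have
modulus at most $\Lambda$. Lemma \ref{hess} now applies, and
$CD\theta^{-2}\Lambda\le\tau_0^{-C'}$ by \eqref{theta} and $h\ge\tau_0^2$.
\end{proof}

\section{Some probabilistic estimates}\label{pr}

We use the following form of Cartan's estimate (cf.\ \cite{Le}).

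\begin{lemma}\label{cartan}
Let $g$ be holomorphic in $D(0,6)$ with $|g|\le1$. Suppose that
$|g(t_0)|\ge e^{-E}$ for some $t_0\in\overline{D(0,1)}$ and $E>0$. Then
$\int_0^1|g(t)|^{-1/(8E)}dt$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_N$ be the zeros of $g$ in $D(t_0,3)$, and let ${\cal B}$
be their Blaschke product for that disc. Jensen's formula in $D(t_0,4)$
gives $N\le E/\ln\frac43\le4E$. The function $-\ln|g/{\cal B}|$ is
harmonic and non-negative in $D(t_0,3)$, and at most $E$ at $t_0$. By
Harnack's inequality it is at most $5E$ on
$\overline{D(t_0,2)}\supset[0,1]$. On that set, the modulus of the $j$th
factor of ${\cal B}$ lies between $|t-t_j|/5$ and $1$. If $N=0$ we are
done. Otherwise, for $0\le t\le1$,
\[
|g(t)|^{-\frac1{8E}}
\le e\prod_{j=1}^N\Big(\frac5{|t-t_j|}\Big)^{\frac1{2N}}
\le\frac eN\sum_{j=1}^N\Big(\frac5{|t-t_j|}\Big)^{\frac12},
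\]
and the integral of the right side is bounded by an absolute constant.
\end{proof}

Put
\[
U(z,\alpha)=\ln|F(z,V_0+\delta h^{N_1}q_\alpha)|-I(z),\qquad
{\cal E}=h^{-n}\epsilon_*=h^{\kappa-n}\ln\frac1{\tau_0},
\]
and write $d^2z$ for Lebesgue measure on $\C$.

\begin{prop}\label{moment}
There is a constant $C_1>0$ such that the random variable
\[
Y(\alpha)=\int_W\exp\Big(\frac{|U(z,\alpha)|}{C_1{\cal E}}\Big)d^2z
\]
has expectation ${\bf E}\,Y\le Ch^{-N_5}$. This also holds in the real case
of Remark {\rm\ref{rem}(b)}.
\end{prop}
\begin{proof}
Fix $z\in W$ and take $f$, $\zeta^*$ as in Section \ref{ex}. Recall that
$\ln\frac1h\le2\ln\frac1{\tau_0}$. By Propositions \ref{det} and
\ref{special}, there are constants $C_2$, $C_3$ such that
$f_1=e^{-I(z)-C_2{\cal E}}f$ satisfies
\begin{equation}\label{f1}
|f_1(\zeta)|\le1\ \hbox{ for }|\zeta|\le20,\qquad
|f_1(\zeta^*)|\ge e^{-C_3{\cal E}} .
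\end{equation}
In the real case we first apply Lemma \ref{cartan}, with $t_0=i$, to
$t\mapsto f_1(\zeta^*_0,\operatorname{Re}\zeta^{*\prime}
+t\operatorname{Im}\zeta^{*\prime})$. For some $t\in[0,1]$ this function
has modulus at least $e^{-C{\cal E}}$. After increasing $C_3$, we may
therefore assume \eqref{f1} with $\zeta^{*\prime}$ real and
$|\zeta^{*\prime}|<1$.

Let $\zeta_0$ be uniformly distributed in $D(0,1)$ and independent of
$\alpha$, and let $\zeta'=\alpha/R$. The random point $\zeta$ lies in the
product ${\cal K}$ of the unit disc and the unit ball. This is a convex
set of real dimension $d\le2D+2$, with $\zeta^*$ in its interior. Write
\[
\zeta=\zeta^*+t(\zeta^1-\zeta^*),\qquad
\zeta^1\in\partial{\cal K},\quad0\le t\le1 .
\]
Polar coordinates at $\zeta^*$ and \eqref{Phi} show that, conditionally on
$\zeta^1$, the variable $t$ has a density
$\varrho(t)=t^{d-1}e^{\Phi_1(t)}$ with $|\Phi_1'|\le CRh^{-N_4}$. Both $d$
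and $|\Phi_1'|$ are thus at most $J:=Ch^{-N_5}$. Hence
$(\ln\varrho)'\ge-J$ on $]0,1]$, and $(\ln\varrho)'\le5J$ on $[\frac14,1]$.
So $\varrho\ge\varrho(t)/e$ on the interval of length $1/(5J)$ to the
right of $t$ if $t\le\frac12$, and on the one to the left of $t$ if
$t\ge\frac12$. As $\varrho$ has integral 1, we get $\varrho\le5eJ$.

For complex $|t|<6$ we have
$|\zeta^*+t(\zeta^1-\zeta^*)|\le13\sqrt2<20$. By \eqref{f1}, Lemma
\ref{cartan} applies on each of these lines with $t_0=0$. With $C_1=8C_3$
we obtain
\[
{\bf E}\,|f_1(\zeta)|^{-1/(C_1{\cal E})}\le Ch^{-N_5}.
\]
If $z'=z+h\zeta_0$ belongs to $W$, then \eqref{cont} and \eqref{f1} give
$|U(z',\alpha)|\le-\ln|f_1(\zeta)|+C{\cal E}$. Consequently
\[
{\bf E}\int_{W\cap D(z,h)}
\exp\Big(\frac{|U(z',\alpha)|}{C_1{\cal E}}\Big)d^2z'\le Ch^{2-N_5}.
\]
It remains to cover $W$ by $\Ord(h^{-2})$ discs $D(z,h)$ with $z\in W$.
\end{proof}

\section{End of the proof}\label{en}

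In the definition of $I(z)$ we may integrate over the compact set
$\supp(\wt p-p)$, which contains $p^{-1}(\Omega)$. The function
$\ln|\wt p(\rho)-z|$ is harmonic in $z\in\Omega$, and
$\Delta_z\ln|p(\rho)-z|=2\pi\delta_{p(\rho)}$. Together with the
description of the zeros of $F$ in Section \ref{de}, this gives, for every
$\chi\in C_0^\infty(\Omega)$,
\begin{equation}\label{green}
\sum_{z\in\sigma(P_\delta)}\chi(z)
-\frac1{(2\pi h)^n}\int\chi(p(\rho))\,d\rho
=\frac1{2\pi}\int U(z,\alpha)\Delta\chi(z)\,d^2z .
\end{equation}

Let $\Gamma_r=\partial\Gamma+D(0,r)$. For $r\le1/C$ this set lies in $W$
and has area $\Ord(r)$. Mollify the indicator functions of
$\Gamma\setminus\Gamma_{r/2}$ and $\Gamma\cup\Gamma_{r/2}$ at scale $r/4$.
This produces $\chi_-,\chi_+\in C_0^\infty(\Omega)$ with
\[
0\le\chi_-\le1_\Gamma\le\chi_+\le1,\qquad|\Delta\chi_\pm|\le Cr^{-2},
\]
such that $\chi_+-\chi_-$ and $\Delta\chi_\pm$ vanish outside $\Gamma_r$.
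Inserting $\chi_\pm$ in \eqref{green}, we get
\begin{equation}\label{last}
\Big|\#(\sigma(P_\delta)\cap\Gamma)
-\frac{\vol p^{-1}(\Gamma)}{(2\pi h)^n}\Big|
\le\frac{\vol p^{-1}(\Gamma_r)}{(2\pi h)^n}
+\frac C{r^2}\int_{\Gamma_r}|U|\,d^2z .
\end{equation}

Put $\lambda=\wt\epsilon/\epsilon_*\ge1$. By Proposition \ref{moment} and
Markov's inequality, the probability of the event $\{Y>re^\lambda\}$ is at
most \eqref{prob}. Outside this event, the inequality
$x\le\lambda+e^{x-\lambda}$ with $x=|U|/(C_1{\cal E})$ gives
\[
\int_{\Gamma_r}|U|\,d^2z
\le C_1{\cal E}\big(\lambda\,{\rm area}(\Gamma_r)+e^{-\lambda}Y\big)
\le C{\cal E}\lambda r=Ch^{-n}\wt\epsilon\,r .
\]
With \eqref{last} this is \eqref{weyl}, and Theorem \ref{main} is proved.

The event $\{Y>re^\lambda\}$ does not involve $\Gamma$, and we only used
that $\Gamma_r\subset W$ has area $\Ord(r)$. This gives Remark
\ref{rem}(a). Remark \ref{rem}(b) holds because Proposition \ref{moment}
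covers the real case.\hfill$\Box$

\end{document}
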